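\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cinf}{\mathcal{C}^{\infty}}
\newcommand{\Cdot}{\dot{\mathcal{C}}^{\infty}}
\newcommand{\Cminf}{\mathcal{C}^{-\infty}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\bT}{{}^{b}T^{\ast}}
\newcommand{\bS}{{}^{b}S^{\ast}}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Can}{Can}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dive}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{theo}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{cor}[defin]{Corollary}
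\newtheorem{conv}{Convention}
\numberwithin{equation}{section}

\title[Isomorphisms of the $b$-calculus]{Manifolds with Corners, Fourier Integral Operators and Isomorphisms of the $b$-calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
On a closed manifold, the order-preserving isomorphisms of the algebra of classical pseudo-differential operators are the conjugations with invertible Fourier Integral Operators. This is the theorem of Duistermaat and Singer. In the presence of a boundary the algebra also has non-commutative boundary symbols, and an isomorphism has to be controlled all the way up to the boundary.

We solve this problem for Melrose's $b$-calculus on compact manifolds with corners of dimension at least two. Every algebra isomorphism, with no assumption of continuity or on the filtration, is conjugation with an invertible $b$-Fourier Integral Operator of complex order, composed with complex powers of the boundary-defining functions. On manifolds with boundary we show that, conversely, every homogeneous $b$-canonical transformation has an invertible quantisation, so that no index obstruction appears. For these manifolds we then determine the group of outer automorphisms and show that the algebra remembers the simple homotopy type of the boundary.

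\tableofcontents

\section{Introduction}
This paper studies the isomorphisms between algebras of totally characteristic operators and the geometric information which they carry.

Pseudo-differential operators ($\Psi$DOs) have far more symmetries than the manifold on which they act. By Egorov's theorem, conjugation with an invertible Fourier Integral Operator (FIO) in the sense of H\"ormander \cite{Hor71} sends $\Psi$DOs to $\Psi$DOs, and moves their principal symbols by a canonical transformation. Duistermaat and Singer \cite{DS76} proved the converse: each order-preserving isomorphism between algebras of classical $\Psi$DOs arises in this way. They assumed that the first cohomology of the co-sphere bundle vanishes, a hypothesis later removed by Mathai and Melrose \cite{MM17}. Whether a given canonical transformation comes from an isomorphism is an index problem, treated by Epstein and Melrose \cite{EM98} and by Leichtnam, Nest and Tsygan \cite{LNT01}. Versions of the Duistermaat--Singer theorem are known for semi-classical operators, by work of Christianson \cite{Chr08} and Colin de Verdi\`ere \cite{CdV09}, and for the bi-filtered $SG$-algebra on $\R^n$, by work of Contini \cite{Con23}.

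On a manifold with boundary or corners, the basic algebra for the analysis of cylindrical ends and conic points is the $b$-calculus of Melrose \cite{Mel81,Mel93,MP92}. Its FIOs go back to \cite{Mel81}, and were recast in terms of groupoids by Lescure and Vassout \cite{LV17}; a parallel theory for the Boutet de Monvel calculus is due to Battisti, Coriasco and Schrohe \cite{BCS15}. These works provide the direct, Egorov-type statement. As far as we know, the converse has remained open. One difficulty is that, in contrast with the $SG$ case, the symbol at the boundary is not a function. It is an entire family of operators, the indicial family, and the inverse of an elliptic operator leaves the calculus as soon as this family fails to be invertible at a single point of $\C$. It is therefore unclear at the outset both how an isomorphism acts at the boundary and which canonical transformations can be quantised invertibly.

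We obtain two main results. The first, Theorem \ref{theo:main}, holds on compact manifolds with corners of dimension at least two. It says that every isomorphism $\Psi_b(X)\to\Psi_b(X')$ of complex algebras has the form
\[
P\longmapsto F\rho^{s}P\rho^{-s}F^{-1},
\]
where $F$ is an invertible $b$-FIO and $\rho^s$ is a product of complex powers of the boundary-defining functions. Preservation of the order is part of the conclusion. The second, Theorem \ref{theo:quantisation}, concerns manifolds with boundary and no corners. It says that every homogeneous $b$-canonical transformation is quantised, in every complex order, by a $b$-FIO whose inverse is again a $b$-FIO. Together they describe the outer automorphisms of $\Psi_b(X)$ completely in that case. We do not decide which transformations admit invertible quantisations when there are corners.

Our first steps are those of \cite{DS76}: an argument of Eidelheit \cite{Eid40} gives an intertwining operator $V$, and the maximal ideals of the symbol algebra give the canonical transformation. We then replace the usual approximation in the formal symbol algebra with a direct study of the distributions $V\delta_z$. They solve an overdetermined system, which turns out to be regular up to the boundary and forces them to be Lagrangian. The radial differential equation by which we prove classicality is modelled on the one used for derivations in \cite{MM17}. For the second theorem we remove the characteristic values of the indicial family one at a time, in the manner of Gohberg and Sigal \cite{GS71}. A related factorisation of pseudo-differential Mellin symbols is due to Witt \cite{Wit02}, and the smoothing operators with which we correct the index are a standard tool of the cone calculus, see for instance \cite{MS09}.

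The text is arranged as follows. Section \ref{sec:calculus} fixes the notation and lists the known properties of the $b$-calculus which we use. Section \ref{sec:fio} discusses $b$-canonical transformations and $b$-FIOs, and ends with the construction of invertible quantisations. Section \ref{sec:iso} contains the characterisation of the isomorphisms and its consequences.

\section{The $b$-calculus}
\label{sec:calculus}

\subsection{Manifolds with corners and the double space}

\begin{conv}
Throughout, $X$ is a compact connected manifold with corners of dimension $n\geq2$. Its boundary hyper-surfaces $H_1,\dots,H_d$, $d\geq 1$, are connected and embedded, with defining functions $\rho_1,\dots,\rho_d$. We put $\rho=\prod\rho_j$ and $\rho^s=\prod\rho_j^{s_j}$ for $s\in\C^d$. We call $X$ a \emph{manifold with boundary} if the $H_j$ are disjoint. Primed letters refer to a second such manifold $X'$.
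\end{conv}

The $b$-vector fields are the smooth vector fields tangent to all $H_j$. They are the sections of a bundle ${}^bTX$, with dual $\bT X$ and co-sphere bundle $\bS X$. We fix a metric on ${}^bTX$. It gives the interior $X^\circ$ a complete metric of bounded geometry, whose density we use to define $L^2$, the Sobolev spaces $H^r_b$, divergences, transposes and Schwartz kernels. The space $\Cdot(X)$ of smooth functions vanishing to infinite order at the boundary is a Fr\'echet space with norms
\[
\|u\|_N=\|\rho^{-N}u\|_{H^N_b},
\]
and its dual is denoted by $\Cminf(X)$.

For each $j$ choose a real smooth vector field $N_j$, tangent to $H_i$ for $i\neq j$, with $N_j\rho_j=1$ on $H_j$. The \emph{radial vector fields} $R_j=\rho_jN_j$ satisfy
\begin{equation}
\label{eq:radial}
R_j\rho_i/\rho_i\in\delta_{ij}+\rho_j\Cinf(X),\qquad \dive R_j\in\rho_j\Cinf(X).
\end{equation}

Kernels live on the $b$-double space with its lateral faces removed, which we describe as in \cite{Mon03}. If $X'$ has the same dimension and the same number of hyper-surfaces as $X$, let
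\[
\G(X',X)=\{(z',z,t)\in X'\times X\times\R^d:\ \rho_j'(z')=e^{t_j}\rho_j(z),\ j=1,\dots,d\}.
\]
The interior of this space is $X'^\circ\times X^\circ$, and $t$ is a proper map on it. Near a point where exactly the $\rho_j(z)$ with $j\in J$ vanish, take coordinates $z=((\rho_j)_{j\in J},y)$ and $z'=((\rho'_j)_{j\in J},y')$. Then $z$ and $w=((t_j)_{j\in J},y')$ are coordinates on $\G(X',X)$. Thus the projection to $X$ is a submersion, its fibres $\G(X',X)_z$ have no boundary, and their tangent bundle is the pull-back of ${}^bTX'$. Any coordinates $(z,w)$ adapted to this projection will be called \emph{fibred}.

We shall use three kinds of vector fields on $X'^\circ\times X^\circ$: the $b$-vector fields $W$ on $X$, acting in $z$; the $b$-vector fields $W'$ on $X'$, acting in $z'$; and
\[
T_j=\rho_j(z)^{-1}(R_j+R_j').
\]
In the coordinates above, $T_j=\partial_{\rho_j}+W+e^{t_j}W'$ for $j\in J$ and suitable $W,W'$. Hence all these fields extend smoothly to $\G(X',X)$ and span its tangent bundle. A finite product of them is called a \emph{word}. We let $\Scal(X',X)$ be the space of functions $k$ such that $e^{a\cdot t}Dk$ is bounded for all $a\in\Z^d$ and all words $D$, and we identify kernels with operators. The elements of
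\[
\textstyle\bigcap_N\rho'^N\Scal(X',X)=\Cdot(X'\times X)
\]
are called \emph{residual}.

\subsection{$b$-pseudo-differential operators}

\begin{defin}
For $m\in\C$, the class $\Psi^m_b(X)$ consists of the operators whose kernel is the sum of an element of $\Psi_b^{-\infty}(X)=\Scal(X,X)$ and a compactly supported distribution on $\G(X,X)$ which is classical conormal of order $m$ to $\{(z,z,0)\}$, smoothly up to the boundary. The (small) \emph{$b$-calculus} is the algebra $\Psi_b(X)=\bigcup_{m\in\Z}\Psi^m_b(X)$.
\end{defin}

We abbreviate $\Psi=\Psi_b(X)$ and $\Psi'=\Psi_b(X')$, and write $\Sigma^m$ for the smooth functions on $\bT X\setminus0$ which are homogeneous of degree $m$. For the next statement see \cite{Mel93,MP92,MN98}.

\begin{prop}
\label{prop:calculus}
The $b$-calculus has the following properties.
\begin{enumerate}
\item $\Psi$ is a filtered algebra acting on $\Cdot(X)$ and $\Cminf(X)$. It is closed under transposition and contains $\Cinf(X)$, the $b$-vector fields and the residual operators. The principal symbol identifies $\Psi^m/\Psi^{m-1}$ with $\Sigma^m$, is multiplicative, and satisfies $\sigma([P,Q])=-i\{\sigma(P),\sigma(Q)\}$. Elliptic operators are invertible modulo $\Psi^{-\infty}$.
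\item Conjugation with $\rho^s$ preserves $\Psi^m$ and principal symbols. In particular $\rho_j\Psi=\Psi\rho_j$ is an ideal. Moreover $[R_j,\Psi^m]\subset\rho_j\Psi^m$.
\item For $m\in\Z$, the elements of $\Psi^m$ are bounded from $H_b^r$ to $H_b^{r-m}$. If $P\in\Psi$ satisfies $\|Pu\|_{L^2}\lesssim\|u\|_N$, then $P\in\Psi^N$.
\item Given $u\in\Cdot(H_j)$, take a smooth extension $\tilde u$ vanishing to infinite order at the other hyper-surfaces. The \emph{indicial family}
\[
\widehat P_j(\lambda)u=(\rho_j^{-i\lambda}P\rho_j^{i\lambda}\tilde u)|_{H_j},\qquad\lambda\in\C,
\]
is well defined and multiplicative in $P$. It is entire in $\lambda$, of polynomial growth on horizontal strips, and it vanishes identically if and only if $P\in\rho_j\Psi$. For $P\in\Psi^0$, the operators $\widehat P_j(\lambda)$, $\lambda\in\R$, are uniformly bounded on $L^2(H_j)$.
\end{enumerate}
\end{prop}

The second claim in (3) follows by testing on oscillatory functions in the interior. Note that the indicial family of $R_j$ at $H_j$ is $i\lambda$.

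We also need local estimates which are uniform on $X^\circ$. Let $u_z$ be a bounded family in some $H^{-M}_b$, indexed by any set, and let $U_z\subset X^\circ$. We say that $u_z$ is \emph{regular on $U_z$} if each covariant derivative of $u_z$ is bounded on $U_z$, uniformly in $z$. The symbols of a $b$-operator are uniformly bounded in normal coordinates, and its kernel is uniformly smooth and rapidly decreasing in $t$ away from the diagonal. The usual estimates on manifolds of bounded geometry (cf.\ \cite{Shu92}) therefore take the following form.

\begin{lemma}
\label{lemma:uniform}
Let $U^+_z$ be the $\varepsilon$-neighbourhood of $U_z$, for a fixed $\varepsilon>0$.
\begin{enumerate}
\item If $u_z$ is regular on $U_z^+$ and $P\in\Psi$, then $Pu_z$ is regular on $U_z$.
\item Let $L_z=f_zP+g_z$, where $P\in\Psi^0$ and $f_z,g_z$ are uniformly bounded together with all covariant derivatives. If $L_zu_z=0$ and $|\sigma(L_z)|\geq c>0$ over $U^+_z$, then $u_z$ is regular on $U_z$.
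\end{enumerate}
\end{lemma}

\section{$b$-canonical transformations and their quantisation}
\label{sec:fio}

\subsection{Symplectic properties of the $b$-cotangent bundle}

\begin{defin}
A \emph{$b$-canonical transformation} is a diffeomorphism of manifolds with corners $\chi\colon\bT X\setminus0\to\bT X'\setminus0$ which is homogeneous of degree one and symplectic over the interior. For $X=X'$ these maps form a group $\Can_b(X)$.
\end{defin}

Let $\pi$ denote the bundle projections. Since $n\geq2$, the boundary hyper-surfaces of $\bT X\setminus 0$ are the connected sets $\pi^{-1}(H_j)$. We may therefore number those of $X'$ in such a way that
\begin{equation}
\label{eq:theta}
\chi^\ast\rho_j'=e^{\theta_j}\rho_j,\qquad\theta_j\in\Sigma^0\text{ real-valued}.
\end{equation}
The punctured cotangent bundles of the fibres of $\G(X',X)$ make up the manifold
\[
\Tcal(X',X)=\{(\zeta',z,t):\ \zeta'\in\bT X'\setminus0,\ (\pi\zeta',z,t)\in\G(X',X)\}.
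\]
The map $\tilde\chi(\zeta,z,t)=(\chi(\zeta),z,t+\theta(\zeta))$ is a diffeomorphism $\Tcal(X,X)\to\Tcal(X',X)$. It is symplectic for each fixed $z$: for $z\in X^\circ$ it is $\chi$ itself, and the other cases follow by continuity. We set
\[
\Lambda=\tilde\chi\bigl(\{(\zeta,\pi\zeta,0):\zeta\in\bT X\setminus0\}\bigr).
\]

\begin{lemma}
\label{lemma:lagrangian}
$\Lambda$ is connected, and it is a family of conic Lagrangians $\Lambda_z\subset T^\ast\G(X',X)_z\setminus0$, smooth in $z\in X$ up to the boundary. It is the common zero set of the functions
\begin{equation}
\label{eq:defining}
f(\pi\chi^{-1}\zeta')-f(z),\quad f\in\Cinf(X;\R),\qquad\qquad e^{t_j-\theta_j(\chi^{-1}\zeta')}-1,\quad j=1,\dots,d.
\end{equation}
Near any point, $\Lambda$ is defined by $n$ of these functions whose differentials at fixed $z$ are independent.
\end{lemma}
\begin{proof}
Pulling back with $\tilde\chi$ reduces all claims to the case $\chi=\id$. In that case the functions $y'-y$ and $e^{t_j}-1$, $j\in J$, have the required property.
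\end{proof}

By \cite[Theorem 21.2.16]{Hor85}, near any point of $\Lambda$ there are fibred coordinates $(z,w)$ such that $z$ and the covariable $\xi$ of $w$ are coordinates on $\Lambda$. Then, locally,
\begin{equation}
\label{eq:phase}
\Lambda_z=\{(\partial_\xi\varphi(z,\xi),\xi)\},
\end{equation}
where $\varphi=(w\cdot\xi)|_\Lambda$ is homogeneous of degree one and smooth up to the boundary.

\subsection{$b$-Fourier Integral Operators}
We use classical Fourier Integral families in the sense of \cite{LV17}, with smoothing terms in $\Scal(X',X)$.

\begin{defin}
\label{def:fio}
For $m\in\C$, the class $I_b^m(\chi)$ consists of the operators whose kernel is the sum of an element of $\Scal(X',X)$ and of finitely many distributions which are compactly supported in fibred charts and have the form
\begin{equation}
\label{eq:oscillatory}
\int e^{i(w\cdot\xi-\varphi(z,\xi))}a(z,w,\xi)\,d\xi .
\end{equation}
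Here $\varphi$ is as in \eqref{eq:phase}, and $a$ is a classical symbol of order $m$, smooth up to the boundary and supported where $\varphi$ is defined. Such a \emph{$b$-FIO} is \emph{elliptic} if its principal symbol vanishes nowhere on $\Lambda$. It is \emph{invertible} if it has a two-sided inverse in $I_b^{-m}(\chi^{-1})$.
\end{defin}

The calculus of these operators is that of H\"ormander with parameters. We recall the argument and refer to \cite{LV17} for the general theory.

\begin{prop}
\label{prop:fio}
The classes $I_b^m(\chi)$ have the following properties.
\begin{enumerate}
\item $I^m_b(\id)=\Psi^m_b(X)$, and $\rho'^{-s}I^m_b(\chi)\rho^s=I^m_b(\chi)$.
\item $I_b^{m_1}(\chi_1)\circ I_b^{m_2}(\chi_2)\subset I_b^{m_1+m_2}(\chi_1\chi_2)$, and products of elliptic operators are elliptic. Composition on either side with a $b$-FIO preserves the classes $\Scal$ and the residual operators. In particular $b$-FIOs map $\Cdot(X)$ to $\Cdot(X')$.
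\item Each $I^m_b(\chi)$ contains elliptic operators. If $F$ is one of them, there is $G\in I_b^{-m}(\chi^{-1})$ with $GF-1\in\Psi^{-\infty}$ and $FG-1\in\Psi'^{-\infty}$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) is immediate, since conjugation multiplies the kernel by $e^{-s\cdot t}$.

For (2), let $F\in I^m_b(\chi)$ have kernel $k$, and let $z$ be a point of a third manifold $X''$. The kernel $k(z_2,z_1,t_2-t_1)$ defines an operator $F_z$ from functions of $(z_1,t_1)\in\G(X,X'')_z$ to functions of $(z_2,t_2)\in\G(X',X'')_z$. Composing with $F$ on the left amounts to applying $F_z$ in each fibre. If we regard $(z_1,t_1)$ as variables in \eqref{eq:oscillatory}, we see that $F_z$ is an ordinary FIO depending smoothly on $z$.

Its canonical relation is the graph of $(\zeta,t)\mapsto(\chi(\zeta),t+\theta(\zeta))$. Indeed, the two relations have the same projection when the covector at $(z_1,t_1)$ is forgotten, and this covector is determined by the vanishing of the canonical one-form. Now \cite[Theorem 25.2.3]{Hor85} applies with parameter $z$. Since the kernel depends only on $t_2-t_1$ and on points of compact manifolds, the estimates are uniform in $t_1$, except for exponential factors produced by $z$-derivatives. These are absorbed by the decay of the elements of $\Scal$. The statement on residual operators follows with the help of (1).

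For (3), the Maslov bundle of a canonical graph is defined by an integer cocycle, so it is trivial as a complex line bundle \cite[Section 3.3]{Hor71}. The interior of $\Lambda$ is homotopy equivalent to $\Lambda$, hence the symbol bundle has a nowhere vanishing homogeneous section of any degree. If $G_0\in I^{-m}_b(\chi^{-1})$ is elliptic, then $G_0F$ and $FG_0$ are elliptic $b$-operators, and their parametrices yield $G$.
\end{proof}

\subsection{Invertible quantisations}
In this subsection $X$ and $X'$ are manifolds with boundary, so that $H_j$ and $H'_j$ are closed manifolds. The part of $\G(X',X)$ over $H_j$ is then $H_j'\times H_j\times\R$. The Fourier--Laplace transform in $t_j$ of the kernel of $F\in I^m_b(\chi)$, restricted to this face, is the indicial family
\[
\widehat F_j(\lambda)u=(\rho_j'^{-i\lambda}F\rho_j^{i\lambda}\tilde u)|_{H'_j},\qquad u\in\Cinf(H_j).
\]
It is obtained by applying $F_z$, for $z\in H_j$, to $e^{i\lambda t_j}u$. Hence it is multiplicative, continuous in $u$, and entire with values in $\Cinf(H'_j)$, of polynomial growth on horizontal strips.

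Let $\Pcal$ be the class of entire families of smooth kernels which, with all derivatives, decrease rapidly on every horizontal strip. By Fourier inversion, the indicial families of an element $S\in\Scal(X',X)$ lie in $\Pcal$ and can be prescribed there arbitrarily. They all vanish exactly when $S\in\rho'\Scal(X',X)$. By Proposition \ref{prop:fio}, $\Pcal$ is stable under composition with indicial families of $b$-FIOs.

\begin{lemma}
\label{lemma:scalar}
Let $\lambda_0\in\C$. There are meromorphic functions $g_T$ on $\C$, for $T\geq1$, with no zeros and exactly one pole, which is simple and lies at $\lambda_0$, such that $g_T-1$ decreases rapidly at infinity on every horizontal strip. Moreover, for every $N$,
\[
\sup\bigl\{\langle\lambda\rangle^N|g_T(\lambda)-1|:\ |\Im\lambda|\leq|\Im\lambda_0|-1\bigr\}\longrightarrow0\quad\text{as }T\to\infty.
\]
\end{lemma}
\begin{proof}
Replacing $\lambda$ with $-\lambda$, we may assume $\Im\lambda_0\geq0$. Take $\beta\in\Cinf_c((0,1))$ with integral one, and put
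\[
e_T(\mu)=e^{-iT(\mu-\lambda_0)}\widehat\beta(\mu-\lambda_0),\qquad
g_T(\lambda)=\exp\Bigl(-\int_{-\infty}^{\lambda}\frac{e_T(\mu)}{\mu-\lambda_0}\,d\mu\Bigr).
\]
The integrand decreases rapidly on strips and has residue one at $\lambda_0$. So $g_T$ is single-valued, has no zeros and has a simple pole at $\lambda_0$. The integral over a horizontal line below $\lambda_0$ vanishes, as one sees by moving the line downwards. Hence $g_T\to1$ rapidly at both ends of each strip. The last claim holds because $|e^{-iT(\mu-\lambda_0)}|\leq e^{-T}$ for $\Im\mu\leq\Im\lambda_0-1$.
\end{proof}

\begin{lemma}
\label{lemma:entire}
Let $F,G$ be as in Proposition \ref{prop:fio}(3), and let $A,B$ be their indicial families at $H_j$ and $H'_j$. There is $A_\infty\in A+\Pcal$ which is invertible for every $\lambda\in\C$, with $A_\infty^{-1}\in B+\Pcal$.
\end{lemma}
\begin{proof}
Consider any $\tilde A\in A+\Pcal$. Then $B\tilde A=1-S$ and $\tilde AB=1-S'$ with $S,S'\in\Pcal$. The Fredholm determinants of $1-S$ and $1-S'$ are entire and tend to one at infinity on each strip. Thus $\tilde A$ is invertible outside a set which meets each strip in finitely many points, and
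\[
\tilde A^{-1}-B=\tilde A^{-1}S'=(1-S)^{-1}BS'
\]
is a meromorphic family of smooth kernels, rapidly decreasing at infinity on strips. The leading coefficient at a pole $\lambda_0$ is annihilated by $\tilde A(\lambda_0)$. It is therefore enough to find $A_\infty\in A+\Pcal$ which is injective for every $\lambda$.

Suppose that $\tilde A(\lambda_0)u=0$ with $u\neq0$. Let $\Pi$ be the orthogonal projection onto $\C u$, take $g=g_T$ from Lemma \ref{lemma:scalar}, and replace $\tilde A$ with
\begin{equation}
\label{eq:step}
\tilde A\,\bigl(1+(g-1)\Pi\bigr).
\end{equation}
Since $\tilde A(\lambda_0)\Pi=0$, the difference $(g-1)\tilde A\Pi$ is entire, and it lies in $\Pcal$. The second factor in \eqref{eq:step} is invertible for $\lambda\neq\lambda_0$. The entire function $\det(B\tilde A)$ is multiplied by $g$, so its order of vanishing drops by one at $\lambda_0$ and does not change elsewhere. After finitely many such steps the family is injective at $\lambda_0$.

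Starting from $A_0=A$, treat the points of non-injectivity in order of increasing $|\Im\lambda|$. If the process stops, we are done. Otherwise we obtain families $A_\nu=A_{\nu-1}(1+(g_\nu-1)\Pi_\nu)$ and poles $\lambda_\nu$ with $|\Im\lambda_\nu|\to\infty$. At step $\nu$ we take $T$ so large that
\[
\langle\lambda\rangle^\nu\,|g_\nu(\lambda)-1|\,\bigl(\|A_{\nu-1}(\lambda)\Pi_\nu\|_{\mathcal C^\nu}+\|\Pi_\nu\|_{\mathcal C^\nu}\bigr)\leq2^{-\nu}
\quad\text{for }|\Im\lambda|\leq|\Im\lambda_\nu|-1,
\]
the norms being those of the kernels. Then $A_\nu-A$ converges in $\Pcal$ to a limit $A_\infty-A$. For fixed $\lambda$ and large $\nu_0$, the operator $A_{\nu_0}(\lambda)$ is injective, and the product of the factors $1+(g_\nu(\lambda)-1)\Pi_\nu$ with $\nu>\nu_0$ converges on each $\mathcal C^l(H_j)$ to an invertible operator $U$. Hence $A_\infty(\lambda)=A_{\nu_0}(\lambda)U$ is injective.
\end{proof}

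\begin{theo}[Invertible quantisation]
\label{theo:quantisation}
Let $X,X'$ be manifolds with boundary and let $\chi\colon\bT X\setminus0\to\bT X'\setminus0$ be a $b$-canonical transformation. For every $m\in\C$ the class $I^m_b(\chi)$ contains an invertible operator.
\end{theo}
\begin{proof}
Take $F,G$ as in Proposition \ref{prop:fio}(3). By Lemma \ref{lemma:entire}, after adding elements of $\Scal$ we may assume that their indicial families are inverse to each other at every boundary component. Then $GF=1-\rho E$ with $E\in\Psi^{-\infty}$. Since $(\rho E)^l\in\rho^l\Psi^{-\infty}$, Borel's lemma allows us to sum the Neumann series asymptotically at the boundary. This gives a left inverse of $F$ modulo residual operators. A right inverse is obtained in the same way, and the two agree modulo residual operators. So we may assume that $GF-1$ and $FG-1$ are residual. In particular $F\colon\Cdot(X)\to\Cdot(X')$ is Fredholm.

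Next we correct the index. For $l\in\Z$ put
\[
w_l(\lambda)=\exp\Bigl(2il\sqrt\pi\int_{-\infty}^\lambda e^{-\mu^2}d\mu\Bigr).
\]
The functions $w_l^{\pm1}-1$ are entire and rapidly decreasing on strips, and $w_l$ has winding number $l$ along $\R$. On a collar of $H_1$ with coordinate $x=\rho_1$, take a cut-off $\psi(x)$ equal to one near $x=0$, and a smooth rank-one projection $\Pi$ on $H_1$. The operator
\[
U_l=1+\psi\,\bigl(w_l(xD_x)-1\bigr)\psi\otimes\Pi\ \in 1+\Psi^{-\infty}
\]
has indicial families inverse to those of $U_{-l}$. As above, it is invertible modulo residual operators, so its indices on $\Cdot(X)$ and on $L^2$ agree. In the variable $\log x$ it is a compact perturbation of the direct sum of an identity operator and the Wiener--Hopf operator with symbol $w_l$. Its index is therefore $\pm l$, with a sign independent of $l$ \cite{Kre58}. Replacing $F$ with a suitable $FU_l$, and $G$ accordingly, we may assume that $F$ has index zero.

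Finally, add to $F$ a residual operator of finite rank which maps $\ker F$ isomorphically onto a complement of the range and vanishes on the orthogonal complement of $\ker F$. Now $F$ is bijective, and $FG=1-E'$ with $E'$ residual. As $F^{-1}$ is continuous on $\Cdot(X')$, the operator $F^{-1}E'$ is residual. Hence $F^{-1}=G+F^{-1}E'\in I_b^{-m}(\chi^{-1})$.
\end{proof}

\section{Isomorphisms of the $b$-calculus}
\label{sec:iso}

We return to manifolds with corners and fix an isomorphism of complex algebras $\alpha\colon\Psi\to\Psi'$. Nothing else is assumed about it.

\subsection{The intertwiner and the filtration}
The first lemma is Eidelheit's argument \cite{Eid40}, as used in \cite{DS76}.

\begin{lemma}
\label{lemma:eidelheit}
There is a topological isomorphism $V\colon\Cdot(X)\to\Cdot(X')$, unique up to a scalar, with $\alpha(P)=VPV^{-1}$. Its transpose is a topological isomorphism $\Cdot(X')\to\Cdot(X)$, so that $V$ extends to an isomorphism $\Cminf(X)\to\Cminf(X')$.
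\end{lemma}
\begin{proof}
For $u,v\in\Cdot(X)$ let $(u\otimes v)f=\langle v,f\rangle u$, with the bilinear pairing. These operators span an ideal of $\Psi$. It is the smallest non-zero ideal, because $(u\otimes v)P(u_1\otimes v_1)=\langle v,Pu_1\rangle\,u\otimes v_1$. An idempotent $e\neq 0$ in it has rank one if and only if $e\Psi e=\C e$. Hence $\alpha$ sends a rank-one idempotent $e=u_0\otimes v_0$ to another one, $u_0'\otimes v_0'$.

The restrictions of $\alpha$ to $\Psi e$ and $e\Psi$ define linear bijections $V,\tilde V$ by
\[
\alpha(u\otimes v_0)=Vu\otimes v_0',\qquad\alpha(u_0\otimes v)=u_0'\otimes\tilde Vv .
\]
Multiplying these identities gives $\langle\tilde Vv,Vu\rangle=\langle v,u\rangle$. So $V$ and $\tilde V$ have closed graphs, and $V^t=\tilde V^{-1}$. Applying $\alpha$ to $P(u\otimes v_0)$ gives $\alpha(P)V=VP$. Uniqueness holds since only scalars commute with all $u\otimes v$.
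\end{proof}

\begin{lemma}
\label{lemma:order}
$\alpha(\Psi^m)=\Psi'^m$ for all $m\in\Z$.
\end{lemma}
\begin{proof}
By continuity there are $N,N'$ with $\|Vu\|_{L^2}\lesssim\|u\|_N$ and $\|V^{-1}u\|_N\lesssim\|u\|_{N'}$. For $P\in\Psi^0$ it follows that $\|\alpha(P)u\|_{L^2}\lesssim\|u\|_{N'}$, so $\alpha(P)\in\Psi'^{N'}$. The same holds for all powers of $P$. As principal symbols multiply, $\alpha(P)$ cannot have positive order. By symmetry, $\alpha(\Psi^0)=\Psi'^0$.

We claim that a character $\omega$ of $\Psi^0$ vanishes on $\Psi^{-1}$ if and only if it does not extend to a character of $\Psi$. If it vanishes on $\Psi^{-1}$ and extends, we reach a contradiction by evaluating it on a parametrix identity $1=LQ+E$, with $L\in\Psi^1$ and $Q,E\in\Psi^{-1}$. If instead $\omega(A)=1$ for some $A\in\Psi^{-1}$, put $\tilde\omega(P)=\omega(A^lP)$ for large $l$. This does not depend on $l$, and it equals $\omega(A^lPA^l)=\omega(PA^l)$. Therefore
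\[
\tilde\omega(PQ)=\omega(A^lPQA^l)=\tilde\omega(P)\tilde\omega(Q),
\]
which proves the claim. The characters of $\Psi^0/\Psi^{-1}=\Cinf(\bS X)$ separate its elements. Hence $\Psi^{-1}$ is the common kernel of the characters of $\Psi^0$ which do not extend, and $\alpha(\Psi^{-1})=\Psi'^{-1}$.

For $m\geq1$, the symbol calculus shows that $P\in\Psi^m$ if and only if $P(\Psi^{-1})^m\subset\Psi^0$, and that $P\in\Psi^{-m}$ if and only if $P\Psi^m\subset\Psi^0$. This gives the remaining cases.
\end{proof}

\subsection{The action on principal symbols and at the boundary}

\begin{lemma}
\label{lemma:canonical}
There is a $b$-canonical transformation $\chi\colon\bT X\setminus0\to\bT X'\setminus0$ such that $\sigma(\alpha(P))=\sigma(P)\circ\chi^{-1}$ whenever $P$ is a smooth function or a $b$-vector field. In particular $\dim X'=\dim X$.
\end{lemma}
\begin{proof}
By Lemma \ref{lemma:order}, $\alpha$ induces bijections $\alpha_m\colon\Sigma^m\to\Sigma'^m$ which preserve products and Poisson brackets. The maximal ideals of $\Cinf(\bS X)$ correspond to the points of $\bS X$; this is Milnor's exercise, see \cite[Section 4.1]{Con23} for a version which covers corners. Thus $\alpha_0=\kappa^\ast$ for a bijection $\kappa\colon\bS X'\to\bS X$. Both $\kappa$ and its inverse pull smooth functions back to smooth functions, so $\kappa$ is a diffeomorphism.

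Fix a positive $p\in\Sigma^1$. The function $h=\alpha_1(p)$ generates $\Sigma'^1$ over $\Sigma'^0$, so it vanishes nowhere. For real $f\in\Sigma^0$, the function $\{h,\kappa^\ast f\}=\kappa^\ast\{p,f\}$ is real. Hence $\Im h$ Poisson-commutes with $\Sigma'^0$, which means that its Hamiltonian vector field is radial over the interior. The canonical one-form vanishes on radial vectors, while by Euler's identity its value on this field is $\Im h$. So $h$ is real.

Define $\Phi(\zeta')=h(\zeta')\,\zeta/p(\zeta)$, where $\zeta$ is any covector on the ray $\kappa(\zeta')$. This is a homogeneous diffeomorphism, and $\Phi^\ast$ agrees with $\alpha_0$ and $\alpha_1$ on functions which are constant, respectively linear, on the fibres. It preserves their Poisson brackets, and they contain local coordinates over the interior. Hence $\Phi$ is symplectic there, and we take $\chi=\Phi^{-1}$.
\end{proof}

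From now on the hyper-surfaces of $X'$ are numbered as in \eqref{eq:theta}. The next two lemmas show that $\alpha$ respects the boundary to all symbolic orders, smoothing terms included.

\begin{lemma}
\label{lemma:ideal}
$\alpha(\rho_j\Psi)=\rho_j'\Psi'$. Moreover $\alpha(\rho_j)=\rho_j'Q_j$, where $Q_j$ is invertible in $\Psi'^0$ and has principal symbol $e^{-\theta_j}\circ\chi^{-1}$.
\end{lemma}
\begin{proof}
Put $A=\alpha(\rho_j)$, so that $\sigma(A)=\rho_j'q$ with $q=e^{-\theta_j}\circ\chi^{-1}>0$. Let $C=\alpha^{-1}(R_j')\in\Psi^1$. Applying $\alpha$ to $[C,\rho_j]=\rho_j(\rho_j^{-1}C\rho_j-C)$ gives
\[
[R_j',A]=AB,\qquad B\in\Psi'^0.
\]
Write $A=\rho_j'Q+A_1$ with $\sigma(Q)=q$ and $A_1\in\Psi'^{-1}$. By \eqref{eq:radial} and Proposition \ref{prop:calculus}(2), the principal symbol of $[R'_j,A]$ is $\rho_j'q$ modulo $\rho_j'^2\Sigma'^0$. Hence $\sigma(B)=1$ over $H_j'$, that is, $B\in1+E+\rho_j'\Psi'^0$ for some $E\in\Psi'^{-1}$.

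Since $[R_j',A]\in\rho_j'\Psi'$, taking indicial families at $H'_j$ gives
\[
\widehat A_j(\lambda)\bigl(1+\widehat E_j(\lambda)\bigr)=0 .
\]
The operator $R_j'E$ has order zero and indicial family $i\lambda\widehat E_j(\lambda)$. By Proposition \ref{prop:calculus}(4), the norm of $\widehat E_j(\lambda)$ on $L^2$ is $O(1/|\lambda|)$ for real $\lambda$. Thus $\widehat A_j(\lambda)=0$ for large real $\lambda$, and by analyticity for all $\lambda$. This means that $A\in\rho_j'\Psi'$.

The same argument applies to $\alpha^{-1}$, so $\alpha(\rho_j\Psi)=\rho_j'\Psi'$. Writing $A=\rho_j'Q_j$, we obtain $Q_j\Psi'=\Psi'=\Psi'Q_j$. So $Q_j$ is a unit of $\Psi'$, and its inverse has order zero because $\sigma(Q_j)=q$ vanishes nowhere.
\end{proof}

\begin{lemma}
\label{lemma:radial}
There is $s_j\in\C$ such that $\alpha(R_j)\in R_j'-s_j+\rho_j'\Psi'^1$.
\end{lemma}
\begin{proof}
Put $C=\alpha(R_j)$. Since $R_j$ is central modulo $\rho_j\Psi$, Lemma \ref{lemma:ideal} shows that $\widehat C_j(\lambda)$ commutes with $\widehat P_j(\lambda)$ for all $P\in\Psi'$. In particular it commutes with all functions and vector fields compactly supported in the interior of $H'_j$. As this interior is connected, $\widehat C_j(\lambda)$ is a scalar $c(\lambda)$.

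By \eqref{eq:radial} we have $[R_j,\rho_j]=\rho_jf$ with $f\in1+\rho_j\Cinf(X)$. Applying $\alpha$ and dividing by $\rho_j'$ gives
\[
(\rho_j'^{-1}C\rho_j')Q_j-Q_jC=Q_j\,\alpha(f).
\]
The indicial family of $\alpha(f)$ is the identity, and that of $Q_j$ is invertible. Hence $c(\lambda-i)-c(\lambda)=1$. The entire function $c(\lambda)-i\lambda$ therefore has period $i$, and it grows polynomially on horizontal strips. Its Laurent expansion in $e^{2\pi\lambda}$ shows that it is a constant $-s_j$. The claim follows from Proposition \ref{prop:calculus}(4).
\end{proof}

\subsection{The kernel of the intertwiner}
Let $s=(s_1,\dots,s_d)$. In this subsection we replace $\alpha$ with $P\mapsto\alpha(\rho^{-s}P\rho^s)$, which is conjugation with
\[
F=V\rho^{-s}.
\]
This changes neither $\chi$ nor the $Q_j$, and by \eqref{eq:radial} the new constants $s_j$ are zero. The kernel of $F$ is the smooth family
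\[
k_z=F\delta_z\in\Cminf(X'),\qquad z\in X^\circ .
\]
Apply $F$ to the identities $f\delta_z=f(z)\delta_z$ and $W_z\delta_z=W^t\delta_z$. By \eqref{eq:radial} we have $R_j^t\in-R_j+\rho_j\Cinf(X)$, so that $\alpha(R_j^t)=-R_j'+\rho_j'P_j$ with $P_j\in\Psi'^1$. We obtain the system
\begin{align}
\alpha(f)k&=f(z)k, & e^{t_j}Q_jk&=k,\label{eq:vertical}\\
Wk&=\alpha(W^t)k, & T_jk&=e^{t_j}P_jk.\label{eq:horizontal}
\end{align}
Here the elements of $\Psi'$ act in $z'$, and $W$ acts in $z$.

Let $\Acal^m$ be the space of finite sums of operators $f(z)e^{a\cdot t}P$, with $f\in\Cinf(X)$, $a\in\Z^d$ and $P\in\Psi'^m$. By Proposition \ref{prop:calculus}(2), $\Acal=\bigcup\Acal^m$ is a filtered algebra. Each $\Acal^m$ is stable under commutators with $W$, $W'$ and $T_j$. For $T_j$ this follows from \eqref{eq:radial}, which gives $T_jt_i\in\Acal^0$, and from
\[
[T_j,P]=\rho_j(z)^{-1}[R_j',P]\in e^{t_j}\Psi'^m .
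\]
Together with \eqref{eq:horizontal}, this shows that
\begin{equation}
\label{eq:words}
D(\Acal^mk)\subset\Acal^{m+l}k\quad\text{for every word $D$ of length $l$.}
\end{equation}

\begin{lemma}
\label{lemma:bound}
There is $M_0$ such that $\sup_{z\in X^\circ}\|e^{a\cdot t}k_z\|_{H_b^{-M_0}}<\infty$ for every $a\in\Z^d$.
\end{lemma}
\begin{proof}
Since $\langle k_z,v\rangle=(F^tv)(z)$ and $F^t$ is continuous on $\Cdot(X')$, the family $\rho'^Mk_z$ is bounded in $H_b^{-M}$ for some positive integer $M$. Iterating the second equation in \eqref{eq:vertical}, and using that $Q_j$ is invertible in $\Psi'^0$, we find for every $b\in\Z^d$ an operator $Q^{(b)}\in\Psi'^0$ with $k=e^{b\cdot t}Q^{(b)}k$. Choose $b$ so that $a+b=(M,\dots,M)$. Then $e^{a\cdot t}k_z=\rho(z)^{-M}\rho'^MQ^{(b)}k_z$, and hence
\begin{equation}
\label{eq:crude}
\|e^{a\cdot t}k_z\|_{H_b^{-M}}\lesssim_a\rho(z)^{-M}.
\end{equation}
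The point is that $M$ does not depend on $a$.

To remove the factor $\rho(z)^{-M}$, consider the functions $g(z)=(Ak_z,Bk_z)_{L^2}$ with $A,B\in\Acal^{-M-l}$, which we say are of \emph{level} $l\geq0$. By \eqref{eq:crude} they are all $O(\rho^{-M})$. If $l\geq2$, then \eqref{eq:words} and \eqref{eq:crude} justify differentiation under the integral and integration by parts. Writing $\dive R_j'=\rho_j'd_j$ with $d_j$ smooth, we get
\begin{align*}
Wg&=(WAk,Bk)+(Ak,WBk),\\
N_jg&=(T_jAk,Bk)+(Ak,T_jBk)+(e^{t_j}d_jAk,Bk)
\end{align*}
for real $W$. Both right-hand sides are sums of functions of level $l-1$. The fields $W$ and $N_j$ span $TX$. So if $g$ has level $L+1$, all its ordinary derivatives up to order $L$ are $O(\rho^{-M})$.

Work in a chart $(x,y)$ at the boundary, where the $x_j$ are defining functions. Along the segment $r\mapsto(x+r(1,\dots,1),y)$, $0\leq r\leq\varepsilon$, we have $\rho\gtrsim r^n$. Taylor's formula at $r=\varepsilon$ gives
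\[
|g(x,y)|\lesssim1+\int_0^\varepsilon r^{L-1-nM}\,dr,
\]
which is finite for $L=nM+1$. Thus $Ak_z$ is bounded in $L^2$ for every $A\in\Acal^{-M_0}$, where $M_0=M+L+1$. It remains to take $A=Pe^{a\cdot t}$, first with $P$ elliptic of order $-M_0$ and then with $P$ the remainder of a parametrix of that operator.
\end{proof}

\begin{lemma}
\label{lemma:extension}
In every fibred chart, $k$ is a smooth function of $z$, up to the boundary, with values in the distributions in $w$. Moreover $(1-\psi(t))k\in\Scal(X',X)$ for some $\psi\in\Cinf_c(\R^d)$.
\end{lemma}
\begin{proof}
In a fibred chart, $\partial_z^\beta$ is a combination of words with smooth coefficients, and the $b$-Sobolev norms on the fibres are locally uniformly equivalent to the Euclidean ones in $w$. By \eqref{eq:words} and Lemma \ref{lemma:bound}, $\partial_z^\beta k$ is bounded in $H_{\mathrm{loc}}^{-M_0-|\beta|}$. This proves the first claim.

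For $a\in\Z^d$, the bounded family $e^{a\cdot t}k_z$ is annihilated by
\[
L_z=(1+e^{t_j})^{-1}\bigl(e^{t_j}\rho'^aQ_j\rho'^{-a}-1\bigr).
\]
The covariant derivatives of $t_j$ in $z'$ of positive order are bounded uniformly in $z$. Since $\sigma(Q_j)$ lies between two positive constants, $|\sigma(L_z)|\geq c>0$ wherever $|t_j|\geq C_0$, with $C_0$ independent of $a$ and $z$. By the two parts of Lemma \ref{lemma:uniform} there is $C_1$ such that, for every $A\in\Acal$, the family $Ak_z$ is regular on $\{\max_j|t_j|\geq C_1\}$. In view of \eqref{eq:words}, every $e^{a\cdot t}Dk$ is bounded on this set.
\end{proof}

\begin{prop}
\label{prop:kernel}
$F$ is an elliptic element of $I^m_b(\chi)$ for some $m\in\C$.
\end{prop}
\begin{proof}
By Lemma \ref{lemma:extension}, we only have to describe $k$ in fibred charts. All microlocal statements below refer to the variables $w$. They are understood to hold locally uniformly in $z$, up to the boundary and with all $z$-derivatives.

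\emph{Step 1: localisation.} Let $\psi_1,\psi_2$ be cut-offs in a fibred chart, with $\psi_2=1$ near the support of $\psi_1$, and let $A\in\Acal$. Then $\psi_1A\psi_2$ is a smooth family of classical $\Psi$DOs in $w$. The remainder $\psi_1A(1-\psi_2)k$ is smooth. Indeed, by \eqref{eq:words} any word applied to it gives a sum of terms $\psi_3A_1\psi_4A_2k$ with $A_1,A_2\in\Acal$ and $\psi_3,\psi_4$ of disjoint supports, and these are bounded by Lemmas \ref{lemma:uniform} and \ref{lemma:bound}.

So \eqref{eq:vertical} is locally a system of pseudo-differential equations in $w$ with smooth right-hand side. By Lemmas \ref{lemma:canonical} and \ref{lemma:ideal}, its principal symbols are the functions \eqref{eq:defining}. Lemma \ref{lemma:lagrangian} and elliptic regularity show that $k$ is microlocally smooth away from $\Lambda$.

\emph{Step 2: division.} Fix a point $(z_0,w_0,\xi_0)\in\Lambda$ and coordinates in which \eqref{eq:phase} holds. Choose $n$ operators $L_1,\dots,L_n$ from the system \eqref{eq:vertical} whose symbols define $\Lambda$ there, with independent differentials. Near this point, every homogeneous function $b(z,w,\xi)$ equals $b(z,\partial_\xi\varphi,\xi)$ modulo a combination of the $\sigma(L_i)$ with smooth homogeneous coefficients. We apply this repeatedly and sum asymptotically. For each smooth family $A$ of classical $\Psi$DOs of order $l$, we find a classical symbol $a(z,\xi)$ of order $l$ and families $C_i$ with
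\[
A=a(z,D_w)+\textstyle\sum_iC_iL_i
\]
microlocally near the point. In particular $Ak=a(z,D_w)k$ microlocally there. We use this for $A=w_i$, and for the first-order families which express $\partial_{z_i}k$ in terms of $k$ by \eqref{eq:words}.

Let $B$ be a $\Psi$DO in $w$ with compactly supported kernel, microsupported close to $(w_0,\xi_0)$ and equal to the identity microlocally near that point. Let $v(z,\xi)$ be the Fourier transform of $Bk$ in $w$. Restrict $(z,\xi)$ to a small connected conic neighbourhood of $(z_0,\xi_0)$, and write $\equiv$ for equality modulo functions which decrease rapidly there with all derivatives. By \eqref{eq:phase}, no point of $\Lambda$ over this neighbourhood lies in the microsupport of a commutator with $B$. We obtain
\begin{equation}
\label{eq:system}
\partial_{\xi_i}v\equiv\beta_iv,\qquad\partial_{z_i}v\equiv\gamma_iv,
\end{equation}
where $\beta_i$ and $\gamma_i$ are classical symbols of order $0$ and $1$, and the principal part of $\beta_i$ is $-\sqrt{-1}\,\partial_{\xi_i}\varphi$.

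\emph{Step 3: integration.} Write $\xi=r\omega$ with $|\omega|=1$. By \eqref{eq:system} and Euler's identity,
\[
r\partial_rv\equiv\bigl(-i\varphi+\mu(z,\omega)+b(z,\xi)\bigr)v,
\]
with $\mu$ smooth and $b$ classical of order $-1$. The function
\[
E(z,r\omega)=\exp\Bigl(-\int_r^\infty b(z,r'\omega)\,\frac{dr'}{r'}\Bigr)
\]
is a classical symbol with principal part one. The $r$-derivative of $e^{i\varphi}r^{-\mu}E^{-1}v$ is $\equiv0$. Hence there is a function $c$, smooth up to the boundary, such that
\begin{equation}
\label{eq:solution}
v\equiv c(z,\omega)\,r^{\mu(z,\omega)}E(z,\xi)\,e^{-i\varphi(z,\xi)} .
\end{equation}

Let $\partial$ be any coordinate derivative in $(z,\omega)$. Inserting \eqref{eq:solution} into \eqref{eq:system} gives
\[
\partial c+c\,(\partial\mu\cdot\log r+\gamma)\equiv0,
\]
where $\gamma$ is a classical symbol of order one. The coefficients of $\log r$ and of $r^0$ yield
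\[
c\,\partial\mu=0,\qquad\partial c=-\gamma^{(0)}c,
\]
with $\gamma^{(0)}$ the term of degree zero in $\gamma$. By the second equation, $c$ vanishes either identically or nowhere. In the latter case the first equation shows that $\mu$ is constant.

\emph{Step 4: conclusion.} Near each point of $\Lambda$, the kernel $k$ is thus either microlocally smooth, or microlocally of the form \eqref{eq:oscillatory} with an elliptic classical amplitude. Since $\Lambda$ is connected, the same alternative holds everywhere, and in the second case the order is a single number $m\in\C$. In the first case $k\in\Scal(X',X)$ by Lemma \ref{lemma:extension}. Then $\delta_z=F^{-1}k_z$ would lie in $\Cdot(X)$ for $z\in X^\circ$, which is absurd. A microlocal partition of unity now shows that $F$ is an elliptic element of $I^m_b(\chi)$.
\end{proof}

\subsection{The characterisation and its consequences}

\begin{theo}[Characterisation of the isomorphisms of the $b$-calculus]
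\label{theo:main}
Let $X,X'$ be compact connected manifolds with corners of dimension at least two, with embedded boundary hyper-surfaces, and let $\alpha\colon\Psi_b(X)\to\Psi_b(X')$ be an isomorphism of complex algebras. Then $\alpha$ preserves the order. There are a $b$-canonical transformation $\chi$, numbers $m\in\C$ and $s\in\C^d$, and an invertible elliptic $F\in I^m_b(\chi)$ such that
\begin{equation}
\label{eq:main}
\alpha(P)=F\rho^sP\rho^{-s}F^{-1}\qquad\text{for all }P\in\Psi_b(X).
\end{equation}
The data $\chi,m,s$ are unique, and $F$ is unique up to a scalar. Conversely, \eqref{eq:main} defines an isomorphism for every invertible $b$-FIO $F$ and every $s$.
\end{theo}
\begin{proof}
Lemmas \ref{lemma:eidelheit} and \ref{lemma:order} and Proposition \ref{prop:kernel} give the first claim and \eqref{eq:main}, with $F\in I^m_b(\chi)$ elliptic and bijective. Conjugation with $F^{-1}$ is again an isomorphism whose constants $s_j$ vanish. By Proposition \ref{prop:kernel}, $F^{-1}$ is an elliptic element of some $I_b^{m'}(\chi')$. Since $F^{-1}F=1$, Proposition \ref{prop:fio} forces $\chi'=\chi^{-1}$ and $m'=-m$.

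By Lemma \ref{lemma:eidelheit}, the operator $F\rho^s$ is unique up to a scalar. Its kernel in the interior determines $\chi$ and $m$. It also determines $s$: comparing the principal symbols in two representations shows that $\rho^{s-\tilde s}$ extends to a smooth nowhere vanishing function, whence $s=\tilde s$. The converse statement follows from Proposition \ref{prop:fio}.
\end{proof}

On manifolds with boundary we can combine this with Theorem \ref{theo:quantisation}.

\begin{cor}
\label{cor:out}
Let $X,X'$ be manifolds with boundary. The algebras $\Psi_b(X)$ and $\Psi_b(X')$ are isomorphic if and only if there is a $b$-canonical transformation $\bT X\setminus0\to\bT X'\setminus0$. If $\partial X$ has $d$ components, the outer automorphisms fit into an exact sequence
\[
1\longrightarrow(\C/\Z)\times\C^d\longrightarrow\Out\bigl(\Psi_b(X)\bigr)\longrightarrow\Can_b(X)\longrightarrow1 .
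\]
\end{cor}
\begin{proof}
The first claim and the surjectivity of the homomorphism $\alpha\mapsto\chi$ follow from Theorems \ref{theo:main} and \ref{theo:quantisation}. If $\chi=\id$, then $F\in\Psi_b^m(X)$. On these automorphisms, $\alpha\mapsto(m\bmod\Z,s)$ is a homomorphism, and it is onto by Theorem \ref{theo:quantisation}. Its kernel clearly consists of inner automorphisms.

Conversely, if $\alpha$ is inner, then $F\rho^s$ is a unit of $\Psi_b(X)$. Its kernel in the interior shows that $\chi=\id$ and $m\in\Z$. The principal symbols of this unit and of its inverse show that both $\rho^s$ and $\rho^{-s}$ are smooth on $X$, so $s=0$.
\end{proof}

The transformation $\chi$ is only defined away from the zero section. At the boundary, however, it sees the whole cotangent bundle of $H_j$. We use the theorem of Abouzaid and Kragh \cite{AK18}: if $L$ is a closed connected exact Lagrangian in the cotangent bundle of a closed connected manifold $Y$, then the projection $L\to Y$ is a simple homotopy equivalence.

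\begin{cor}
Let $X,X'$ be manifolds with boundary such that $\Psi_b(X)\cong\Psi_b(X')$ as complex algebras. Then the boundary components can be numbered so that $T^\ast H_j$ and $T^\ast H_j'$ are exact symplectomorphic for each $j$. In particular $H_j$ and $H_j'$ are simple homotopy equivalent.
\end{cor}
\begin{proof}
On a collar of $H_j$ with $x=\rho_j$, the canonical one-form is $\tau\,dx/x+\vartheta$, where $\vartheta$ is the canonical one-form of $T^\ast H_j$. Use the same notation on $X'$, and omit pull-backs by $\chi$. By \eqref{eq:theta} we have $x'=e^{\theta_j}x$. By Lemmas \ref{lemma:canonical} and \ref{lemma:radial} we have $\tau'=\tau$ at $x=0$. So $\chi$ restricts to a diffeomorphism between the sets $\{x=0,\tau=1\}\cong T^\ast H_j$ and $\{x'=0,\tau'=1\}\cong T^\ast H_j'$.

Being homogeneous and symplectic, $\chi$ preserves the canonical one-form. This gives the identity of smooth forms
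\[
\frac{\tau'-\tau}{x}\,dx+\tau'\,d\theta_j+\vartheta'=\vartheta .
\]
On $\{x=0,\tau=1\}$ it reads $\vartheta'=\vartheta-d\theta_j$, so the restriction is an exact symplectomorphism. It sends the zero section to a closed exact Lagrangian in $T^\ast H_j'$, and \cite{AK18} applies.
\end{proof}

\end{document}
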